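\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{singerthm}{Singer's Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Liouvillian first integrals]{Liouvillian first integrals:\\ An approach through linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using linear algebra in place of differential Galois groups and Puiseux
series, we reprove two theorems of Kumbhakar, Sahu and Srinivasan
(arXiv:2610.08623) on systems of first-order differential equations,
autonomous or not. The first says that a Liouvillian Picard-Vessiot extension
containing a first integral has one in its Picard-Vessiot ring. We obtain it
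by choosing a denominator of least degree. The second extends theorems of
Singer and of Aziz et al. It says that a Liouvillian first integral can be
replaced by one built from an algebraic extension, one exponential of an
integral and one integral. We obtain it by choosing an eigenvector of
differentiation with respect to a generator of the Liouvillian tower. Both
proofs give slightly stronger conclusions.
\end{abstract}

\maketitle
{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a differential field $(k,{}')$ of characteristic zero whose constants form
an algebraically closed field $C$, and put $K:=k(y_1,\dots,y_n)$. We study the
system
\begin{equation}\label{S}\tag{S}
 y_i'=f_i(y_1,\dots,y_n),\qquad f_i\in K,\qquad 1\le i\le n.
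\end{equation}
The field $K$ carries the set $\Delta=\{\delta_0,\dots,\delta_n\}$ of commuting
derivations, where $\delta_0$ extends $'$ and kills $y_1,\dots,y_n$, and
$\delta_i=\partial/\partial y_i$ for $i\ge1$. With $f_0:=1$, the system is
encoded by the derivation
\[
 D:=\sum_i f_i\delta_i ,
\]
which acts on every $\Delta$-ring extension of $K$. In the \emph{autonomous}
case $k=C$, the index $0$ is dropped throughout. We write $C(R,\Delta)$ and
$C(R,D)$ for the constants of such an extension $R$ with respect to $\Delta$
and to $D$. The \emph{first integrals} of \eqref{S} in $R$ are the elements of
$C(R,D)\setminus C(R,\Delta)$.

A $\Delta$-field extension $E$ of $K$ is \emph{Liouvillian} if $C(E,\Delta)=C$
and there is a tower
\begin{equation}\label{tower}
 K=E_0\subseteq E_1\subseteq\dots\subseteq E_\ell=E,\qquad E_i=E_{i-1}(t_i),
\end{equation}
in which each $t_i$ is algebraic over $E_{i-1}$, or an \emph{integral}
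($\delta t_i\in E_{i-1}$ for all $\delta\in\Delta$), or an \emph{exponential}
($t_i\ne0$ and $\delta t_i/t_i\in E_{i-1}$ for all $\delta\in\Delta$). First
integrals in such fields are called \emph{Liouvillian}. The basic result about
them concerns the plane \cite{Sin92}.

\begin{singerthm}
A polynomial vector field $f_1\delta_1+f_2\delta_2$ on $\mathbb C^2$ has a
Liouvillian first integral exactly when
$\exp(-\int\alpha)\,(f_2\,dy_1-f_1\,dy_2)$ is closed for some closed rational
$1$-form $\alpha$.
\end{singerthm}

Refinements and other proofs are due to Christopher \cite{Chr99},
\.Zo\l\k{a}dek \cite{Zol98} and Casale \cite{Cas11}, among others. Aziz,
Christopher, Pantazi and Walcher \cite{ACPW25} extended the theorem to
autonomous systems in any dimension. There a finite algebraic extension of $K$
enters, and it cannot always be avoided \cite{CPW25}. Kumbhakar, Sahu and
Srinivasan \cite{KSS26} then treated arbitrary $k$ and related the problem to
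Picard-Vessiot rings, whose definition is recalled in Section~\ref{prelim}.

In this article we give short proofs of the two main theorems of \cite{KSS26},
in the following forms.

\begin{maintheorem}\label{A}
Let $E$ be an extension of $K$ that is both Liouvillian and Picard-Vessiot, and
let $R$ be its Picard-Vessiot ring. Then $C(E,D)$ is the field of fractions of
$C(R,D)$. In particular, $R$ contains a first integral of \eqref{S} whenever
$E$ does.
\end{maintheorem}

\begin{maintheorem}\label{B}
Suppose that a Liouvillian extension $E$ of $K$ contains a first integral of
\eqref{S}. Let $\widetilde K$ be the algebraic closure of $K$ in $E$, a finite
extension of $K$. Then \eqref{S} has a Liouvillian first integral $e$ such that
\begin{equation}\label{ratios}
 \frac{\delta_ie}{\delta_je}\in\widetilde K
 \quad\text{and}\quad
 \frac{\delta_i\delta_je}{\delta_je}\in\widetilde K
 \qquad\text{for all $i,j$ with }\delta_je\neq0 .
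\end{equation}
If $|\Delta|=2$, the same holds with $K$ in place of $\widetilde K$.
\end{maintheorem}

The description of $C(E,D)$ and the identification of $\widetilde K$ are
additions to the statements of \cite{KSS26}. We also recover the equivalence
proved there.

\begin{maincorollary}\label{Cor}
The system \eqref{S} has a Liouvillian first integral if and only if the
Picard-Vessiot ring of some Liouvillian Picard-Vessiot extension of $K$
contains a first integral.
\end{maincorollary}

The proofs in \cite{KSS26} use the Galois correspondence, Kolchin's solvability
criterion, the Lie-Kolchin theorem and Magid's complete Picard-Vessiot closure.
The most direct earlier argument for Theorem~\ref{B} that we know is the one
given for autonomous systems in \cite[Lemma~2 and Theorem~3]{ACPW25}. It moves
a pair of $1$-forms down the tower \eqref{tower}. At each step the forms are
expanded in Puiseux series in $t_i$ over an enlarged coefficient field, and
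leading terms are compared in three cases for integrals and three for
exponentials.

We keep the plan of moving a pair of forms down the tower, but perform the step
differently. The derivation $\partial/\partial t_i$, or
$t_i\,\partial/\partial t_i$ for an exponential, commutes with $\Delta$. After
a correction it acts on a $C$-vector space of forms of dimension at most $n+1$,
and any eigenvector, divided by one of its coefficients, is independent of
$t_i$. No series are needed, integrals and exponentials are treated together,
and the descent stays inside $E$. Theorem~\ref{A} is proved independently, by
clearing denominators one generator at a time. Apart from basic algebra, the
only result we quote is the existence of Picard-Vessiot extensions.

Several ingredients are borrowed. The equations for the pair of forms, their
rescaling and the trace argument for $|\Delta|=2$ are as in \cite{ACPW25} and
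go back to \cite{Sin92}. The use of the linear equation satisfied by the
gradient of a first integral to bound a dimension comes from
\cite[\S4.1]{KSS26}, and an ideal of denominators is used in
\cite[Lemma~3.1]{KSS26}. Lowering the degree of a monic polynomial by
differentiation is classical; see \cite{Ros68}. Differentiation with respect to
a generator is Liouville's device. Hebisch \cite{Heb21} uses it, in the form of
a commuting derivation, for integration in finite terms; see also
\cite{Nis97}. The comparison of coefficients in Lemma~\ref{descent} is modelled
on the trace computation in the usual proof of Lie's theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constants and Picard-Vessiot rings}\label{prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The two lemmas of this section are standard; compare
\cite[Chapter~1]{vdPS03}. We include their proofs to cover the case of several
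derivations.

\begin{lemma}\label{constants}
Let $F$ be a field with a set $\Sigma$ of derivations and let $V$ be an
$F$-vector space. For each $\xi\in\Sigma$, let $\nabla_\xi\colon V\to V$ be
additive and satisfy $\nabla_\xi(av)=\xi(a)v+a\nabla_\xi v$. If vectors killed
by all $\nabla_\xi$ are linearly dependent over $F$, then they are linearly
dependent over the field of $\Sigma$-constants of $F$.
\end{lemma}

\begin{proof}
Take a shortest nontrivial relation $\sum a_iv_i=0$, scaled so that one
coefficient is $1$. The relation $\sum\xi(a_i)v_i=0$ is shorter, so
$\xi(a_i)=0$ for all $i$ and $\xi$.
\end{proof}

Let $F$ be a $\Delta$-field with constants $C$. A system $\delta_iY=A_iY$ with
$A_i\in\mathrm M_m(F)$ is \emph{integrable} if
$\delta_iA_j-\delta_jA_i=A_iA_j-A_jA_i$ for all $i,j$. A \emph{Picard-Vessiot
extension} for it is a $\Delta$-field $E=F(Z)$ with constants $C$, where
$Z\in\mathrm{GL}_m(E)$ and $\delta_iZ=A_iZ$ for all $i$. Its
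\emph{Picard-Vessiot ring} is $S:=F[Z,1/\det Z]$. Since $C$ is algebraically
closed, every integrable system has a Picard-Vessiot extension
(\cite{Kol52}, \cite[Appendix~D]{vdPS03}). The next lemma is needed only for
Theorem~\ref{A}.

\begin{lemma}\label{finite}
Every finite-dimensional $\Delta$-stable $F$-subspace $V$ of $E$ lies in $S$.
\end{lemma}

\begin{proof}
The set $\{a\in S:aV\subseteq S\}$ is a nonzero $\Delta$-ideal, so it suffices
to show that every proper $\Delta$-ideal $I$ of $S$ is zero. Let $\bar Z$ be
the image of $Z$ modulo $I$. In the nonzero ring $T:=E\otimes_F(S/I)$, the
entries of $X:=Z^{-1}\bar Z$ are $\Delta$-constants, and $P:=C[X,1/\det X]$
spans $T$ over $E$. Hence $T=E\otimes_CP$ by Lemma~\ref{constants}. The
Nullstellensatz provides a $C$-algebra map $P\to C$, and thus an $E$-algebra
map $T\to E$. The composite $S\to S/I\to T\to E$ sends $Z$ to $ZX_0$ with
$X_0\in\mathrm{GL}_m(C)$, so it maps $S$ onto $S$. A surjective endomorphism of
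a Noetherian ring is injective, and therefore $I=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First integrals in Picard-Vessiot rings}\label{secA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{A}]
Write $R=K[Z,1/\det Z]$ and choose a tower \eqref{tower} for $E$. Then $E$ is a
Picard-Vessiot extension of each $E_i$, with ring $R_i:=E_i[Z,1/\det Z]$. Since
$R_0=R$ and $R_\ell=E$, it is enough to write each $e\in C(R_i,D)$ as a
quotient of elements of $C(R_{i-1},D)$. Put $F:=E_{i-1}$, $S:=R_{i-1}$ and
$t:=t_i$.

If $t$ is algebraic over $F$, then $F(t)\subseteq S$ by Lemma~\ref{finite}, so
$R_i=S$. Suppose that $t$ is transcendental. Applying Lemma~\ref{finite} to
$F+Ft$ or to $Ft+Ft^{-1}$, we see that $t\in S$, and that $t$ is a unit of $S$
if it is an exponential. As $R_i=F(t)[Z,1/\det Z]$, there is a monic $q\in F[t]$
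with $qe\in S$. Choose one of least degree $N$.

Put $v:=1$ if $t$ is an integral and $v:=t^N$ if $t$ is an exponential. Then
$a:=Dv/v\in F$, and $Dq-aq\in F[t]$ has degree less than $N$. Moreover,
\[
 (Dq-aq)\,e=D(qe)-a\,qe\in S .
\]
By the minimality of $N$, we have $Dq=aq$. Thus $q/v$ and $qe/v$ belong to
$C(S,D)$, and $e$ is their quotient.
\end{proof}

The Liouvillian hypothesis is necessary, by the example in
\cite[\S5.1]{KSS26}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First integrals in Liouvillian towers}\label{secB}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, all $\Delta$-fields contain $K$ and have $C$ as their field of
$\Delta$-constants. A \emph{form} over such a field $L$ is a tuple
$\omega=(\omega_i)\in L^{|\Delta|}$. For $h\in L$ and forms $\alpha,\omega$, we
use the customary notation
\begin{gather*}
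 dh:=(\delta_ih)_i,\qquad \omega(D):=\sum_if_i\omega_i,\\
 d\omega:=(\delta_i\omega_j-\delta_j\omega_i)_{i,j},\qquad
 \alpha\wedge\omega:=(\alpha_i\omega_j-\alpha_j\omega_i)_{i,j}.
\end{gather*}
Then $d(dh)=0$ and $d(h\omega)=dh\wedge\omega+h\,d\omega$. Derivations act on
forms coefficientwise. A \emph{Singer pair} over $L$ is a pair
$(\omega,\alpha)$ of forms over $L$ with
\begin{equation}\label{pair}
 \omega\neq0,\qquad\omega(D)=0,\qquad d\omega=\alpha\wedge\omega,\qquad
 d\alpha=0 .
\end{equation}
For example, a first integral $e$ gives the Singer pair $(de,0)$. If
$(\omega,\alpha)$ is a Singer pair and $h\in L^\times$, then so is
\begin{equation}\label{rescale}
 (\omega/h,\ \alpha-dh/h).
\end{equation}

Conversely, a Singer pair over $L$ gives a first integral. By \eqref{pair}, the
system with matrices
\begin{equation}\label{matrices}
 A_i:=\begin{pmatrix}0&\omega_i\\0&-\alpha_i\end{pmatrix}
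\end{equation}
is integrable. In a Picard-Vessiot extension of $L$ it has a solution
$(e,\lambda)^{\mathsf t}$ with $\lambda\neq0$, that is,
\begin{equation}\label{integrate}
 d\lambda=-\lambda\alpha,\qquad de=\lambda\omega .
\end{equation}
So $e$ is a first integral in the Liouvillian extension $L(\lambda,e)$ of $L$,
and whenever $\delta_je\neq0$,
\begin{equation}\label{read}
 \frac{\delta_ie}{\delta_je}=\frac{\omega_i}{\omega_j}\in L,\qquad
 \frac{\delta_i\delta_je}{\delta_je}
 =\frac{\delta_i\omega_j}{\omega_j}-\alpha_i\in L .
\end{equation}
Our task is therefore to find a Singer pair over $\widetilde K$.

\subsection{Proof of Theorem~\ref{B}}
Call an extension $F\subset L$ of $\Delta$-fields a \emph{step} if $F$ is
algebraically closed in $L$ and $L$ is algebraic over $F(t)$, where $t$ is a
transcendental integral or exponential over $F$. Let $\partial$ be the
$F$-derivation of $L$ with $\partial t=1$ or $\partial t=t$, respectively. For
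$\delta\in\Delta$, the derivation $\partial\delta-\delta\partial$ vanishes on
$F$ and on $t$, hence on $L$. If $\partial$ killed an element $x\notin F$, it
would vanish on $L$, which is algebraic over $F(x)$. Consequently,
\[
 \partial\text{ commutes with }d\text{ and }D,\qquad\text{and}\qquad
 \ker\partial=F .
\]
The type of $t$ plays no further role. The first lemma below starts the
descent, and the second continues it.

\begin{lemma}\label{start}
Let $F\subset L$ be a step with $C(F,D)=C$. If $e\in L$ is a first integral,
then $(de/\partial e,\,0)$ is a Singer pair over $F$.
\end{lemma}

\begin{proof}
Since $e\notin F$, the $D$-constant $u:=\partial e$ is nonzero. The elements
$e$ and $u$ are algebraically dependent over $F$, and hence over $C$, by
Lemma~\ref{constants} applied to the monomials $e^iu^j$. As $e$ is
transcendental over $C$, it follows that $u$ is algebraic over $C(e)$.
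Differentiating its minimal equation gives an $h\in L$ with $du=h\,de$ and
$\partial u=h\,\partial e=hu$. Therefore
\[
 d\Big(\frac{de}{u}\Big)=-\frac{du\wedge de}{u^2}=0,\qquad
 \partial\Big(\frac{de}{u}\Big)=\frac{du}{u}-\frac{\partial u}{u^2}\,de=0 .
\]
Thus $de/u$ is a closed form over $F$. It is nonzero and vanishes on $D$.
\end{proof}

\begin{lemma}\label{descent}
Let $F\subset L$ be a step with $C(L,D)=C$. If there is a Singer pair
$(\omega,\alpha)$ over $L$, then there is one over $F$.
\end{lemma}

\begin{proof}
For a form $\eta$ over $L$, put $\nabla\eta:=D\eta+\sum_i\eta_i\,df_i$. This is
the Lie derivative along $D$. It commutes with $\partial$ and satisfies
$\nabla(h\eta)=(Dh)\eta+h\nabla\eta$. Its coefficients can be written as
$(\nabla\eta)_j=\delta_j(\eta(D))+\sum_if_i(d\eta)_{ij}$, so
\begin{equation}\label{ode}
 \eta(D)=0\ \text{ and }\ d\eta=\alpha\wedge\eta
 \qquad\Longrightarrow\qquad\nabla\eta=\alpha(D)\,\eta .
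\end{equation}

\emph{We first arrange that $\partial\alpha=db$ for some $b\in L$.} Let
$s\geq1$ be least such that there is a relation
\begin{equation}\label{relation}
 \partial^s\omega=c_{s-1}\,\partial^{s-1}\omega+\dots+c_0\,\omega,\qquad
 c_i\in L .
\end{equation}
Then $\omega,\dots,\partial^{s-1}\omega$ are linearly independent over $L$. Put
$a:=\alpha(D)$. Applying $\partial^j$ to $\nabla\omega=a\omega$ gives
\[
 (\nabla-a)\,\partial^j\omega
 =\sum_{i=1}^{j}\binom ji(\partial^ia)\,\partial^{j-i}\omega .
\]
Now apply $\nabla-a$ to \eqref{relation} and compare the coefficients of
$\partial^{s-1}\omega$. The result is $s\,\partial a=Dc_{s-1}$. With
$b:=c_{s-1}/s$, the form $\beta:=\partial\alpha-db$ therefore satisfies
$\beta(D)=0$, and also $d\beta=0$. If $\beta=0$, we have what we want.
Otherwise we replace $(\omega,\alpha)$ by the Singer pair $(\beta,0)$ and take
$b=0$.

\emph{We now take an eigenvector.} The $C$-vector space
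\[
 W:=\{\eta\in L^{|\Delta|}:\ \eta(D)=0,\ d\eta=\alpha\wedge\eta\}
\]
contains $\omega\neq0$. By \eqref{ode} it is killed by $\nabla-\alpha(D)$.
Since $C(L,D)=C$, Lemma~\ref{constants} gives $\dim_CW\le|\Delta|$. The
$C$-linear map $\partial-b$ sends $W$ to itself. Indeed, for $\eta\in W$, the
form $\partial\eta-b\eta$ vanishes on $D$, and
\[
 d(\partial\eta-b\eta)
 =(\partial\alpha-db)\wedge\eta+\alpha\wedge(\partial\eta-b\eta)
 =\alpha\wedge(\partial\eta-b\eta).
\]
As $C$ is algebraically closed, there are $c\in C$ and a nonzero $\eta\in W$
with $\partial\eta=(b+c)\eta$. Let $h$ be a nonzero coefficient of $\eta$. Then
$\partial h/h=b+c$, so
\[
 \partial(\eta/h)=0,\qquad
 \partial(\alpha-dh/h)=db-d(\partial h/h)=0 .
\]
Hence the Singer pair $(\eta/h,\ \alpha-dh/h)$ is defined over $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Replace each field of \eqref{tower} by its algebraic closure in $E$ and delete
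repetitions. This gives a chain of steps
\[
 \widetilde K=F_0\subset F_1\subset\dots\subset F_r=E .
\]
The extension $\widetilde K$ of $K$ is finite because $E$ is finitely generated
over $K$. Let $F_p$ be the first of these fields to contain a first integral,
say $e_0$. If $p=0$, then $(de_0,0)$ is a Singer pair over $\widetilde K$. If
$p>0$, then Lemma~\ref{start} gives a Singer pair over $F_{p-1}$, and $p-1$
applications of Lemma~\ref{descent} give one over $\widetilde K$. Now
\eqref{integrate} and \eqref{read}, with $L=\widetilde K$, yield a Liouvillian
first integral satisfying \eqref{ratios}.

Let $|\Delta|=2$. We need a Singer pair over $K$. If $D=0$, take $(dy_1,0)$.
Otherwise the solutions of $\omega(D)=0$ make up a line spanned by a form over
$K$. By \eqref{rescale}, we may assume that our pair $(\omega,\alpha)$ over
$\widetilde K$ has $\omega$ over $K$. The trace from $\widetilde K$ to $K$ is
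$K$-linear and commutes with $\Delta$, so
$\big(\omega,\ \mathrm{Tr}(\alpha)/[\widetilde K:K]\big)$ is a Singer pair over
$K$.
\end{proof}

\subsection{Proof of Corollary~\ref{Cor}}
The ``if'' part is immediate. Suppose that \eqref{S} has a Liouvillian first
integral. By the preceding proof, there is a Singer pair $(\omega,\alpha)$ over
a finite Galois extension $M$ of $K$. For each $\sigma\in\mathrm{Gal}(M|K)$ in
turn, adjoin a solution $\lambda_\sigma\neq0$, $e_\sigma$ of \eqref{integrate}
for the conjugate pair $(\sigma\omega,\sigma\alpha)$, without adding constants.
The resulting field $E$ is Liouvillian over $K$. With $A_i$ as in
\eqref{matrices}, we have
\[
 \delta_iZ_\sigma=\sigma(A_i)Z_\sigma,\qquad\text{where}\quad
 Z_\sigma:=\begin{pmatrix}1&e_\sigma\\0&\lambda_\sigma\end{pmatrix}.
\]
Let $\theta_1=1,\theta_2,\dots,\theta_N$ be a $K$-basis of $M$. The block
matrix $Z:=(\sigma(\theta_p)Z_\sigma)_{p,\sigma}$ is invertible, because
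$(\sigma(\theta_p))_{p,\sigma}$ and all the $Z_\sigma$ are. Its entries
generate $E$ over $K$. Write
\[
 (\delta_i\theta_p)I_2+\theta_pA_i=\sum_qB_{i,pq}\,\theta_q,\qquad
 B_{i,pq}\in\mathrm M_2(K).
\]
Then $\delta_iZ=B_iZ$ with $B_i:=(B_{i,pq})_{p,q}$. This system over $K$ is
integrable, since it has an invertible solution matrix. Thus $E$ is a
Picard-Vessiot extension of $K$, and the first integral $e_{\mathrm{id}}$ is an
entry of $Z$.\qed

\subsection{The theorems of Singer and of Aziz et al}
For $k=\mathbb C$, the existence of a Singer pair over a finite extension of
$K$ is the statement of \cite[Theorem~3]{ACPW25}. If moreover $n=2$ and
$D\neq0$, then in the last paragraph of the proof of Theorem~\ref{B} we may
take $\omega=f_2\,dy_1-f_1\,dy_2$. The form $\alpha$ obtained there is closed
and rational, and $\lambda=\exp(-\int\alpha)$ is the integrating factor in
Singer's theorem.

\end{document}
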